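\documentclass[a4paper]{article}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[linesnumbered,lined,boxruled,algoruled]{algorithm2e}

\newcommand{\mb}{\mathbf}
\newcommand{\T}{^\mathrm T}
\newcommand{\an}{^\mathrm{a}}
\newcommand{\fc}{^\mathrm{f}}
\newcommand{\M}{\mathcal M}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Inf}{\mathcal I}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\title{\textbf{On optimal data assimilation from a single state estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Filters that carry only a state estimate between cycles have been found experimentally to match the ensemble Kalman filter (EnKF) on the Lorenz-96 model.
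  This note gives two such algorithms and proves that they can match the exact Bayesian filter.
  The first builds the covariance in one backward sweep and has no amplitude to tune.
  In the limit of small observation error it recovers the Bayesian covariance and the Bayesian error if and only if the dynamics satisfy Pesin's entropy formula.
  The second, which is of theoretical interest only, comes arbitrarily close to the Bayesian error at any noise level and can be realised by a neural network.
  We bound that error by the entropy of the model.
  With the published Lyapunov exponents, this gives analysis RMSE below 0.165 in the standard Lorenz-96 test, against 0.181 reported for a covariance built from the state and 0.179 for the EnKF.
\end{abstract}

\section{Introduction}

\citet{boc24b} trained a neural network to perform the analysis step of data assimilation (DA) and found that it needs no ensemble.
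Their system cycles a single state,
\begin{align}
  \label{static}
  \mb x_k\fc = \M(\mb x_{k-1}\an), \qquad \mb x_k\an = \mb x_k\fc + a(\mb x_k\fc, \mb y_k - \mb x_k\fc),
\end{align}
where $\M$ is the model, $\mb y_k$ is the observed state, and the operator $a$ is the same at every cycle.
We will call such filters \emph{static}.

\citet{sak24} explained this finding by showing that the error covariance can be rebuilt from the forecast.
His more accurate algorithm, hereafter S24, runs the model back by $T$ steps and then runs the Kalman filter covariance forward from perturbations of a tuned amplitude $\varepsilon$.
The benchmark is the Standard Test \citep[ST;][]{whi02}, in which all 40 variables of the Lorenz-96 model (L96) are observed every 0.05 time units with unit error variance.
In ST the analysis root mean square error (RMSE) is 0.185 for the network, 0.181 for S24, and 0.179--0.180 for a tuned ensemble Kalman filter (EnKF).
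\citet{boc26} have since analysed how the networks reach EnKF accuracy and extended them to more nonlinear regimes.

These results are experimental, and they compare static filters with other approximate filters.
They leave open how much is lost relative to the optimal (Bayesian) filter, and whether the matrix built from the state is the true conditional covariance.

To our knowledge, existing theory does not answer these questions.
For chaotic models, errors of the order of the observation error have been established uniformly in time, but without the optimal constant \citep{san15,san25}.
Asymptotic optimality of variational estimates is known on a fixed time window \citep{pau19}.
The asymptotic form of the covariance \citep{boc17} and time-uniform convergence of the EnKF to the optimal filter \citep{che26} are known for linear models.
Recurrent networks can approximate the optimal filter \citep{lo94,bis23}, but they use a hidden memory, and the time-uniform result assumes a contracting finite-dimensional filter.

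Below we answer both questions for a fully observed perfect model, with no assumption of hyperbolicity or filter stability.
Section~\ref{sec:preliminary} sets up the problem and bounds the optimal error.
Section~\ref{sec:algorithms} presents the algorithms and proves their properties.
Section~\ref{sec:discussion} considers the scope of the results, and Section~\ref{sec:summary} sums them up.

\section{Preliminary considerations}
\label{sec:preliminary}

Let $\M: \mathbb R^n \to \mathbb R^n$ be twice continuously differentiable and not constant on any open set.
Let $\Lambda$ be a compact set with $\M(\Lambda) = \Lambda$, and let $\M$ be a diffeomorphism from a neighbourhood of $\Lambda$ onto its image, with inverse $\M^{-1}$.
This holds for the flow of L96 and its global attractor; for a numerical integration scheme it is an assumption.
The true state and the observations are
\begin{align}
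  \mb x_k = \M(\mb x_{k-1}) \in \Lambda, \qquad \mb y_k = \mb x_k + \sigma \bm\xi_k,
\end{align}
where the $\bm\xi_k \sim N(\mb 0, \mb I)$ are independent of each other and of $\mb x_0$.
Filters start from a fixed estimate $\mb x_0\an$ and use $Y_k = (\mb y_1, \dots, \mb y_k)$.
In the proofs we also extend the sequences to $k \le 0$.
We write $|\cdot|$ for the Euclidean or spectral norm and $\|\cdot\|_p = (\E |\cdot|^p)^{1/p}$.
Matrix inequalities are those of quadratic forms.

Long-term statistics refer to $\mb x_0$ drawn from an ergodic invariant measure $\mu$ on $\Lambda$.
Denote its Kolmogorov--Sinai entropy by $h$ and its Lyapunov exponents by $\lambda_i$, all per cycle, and put $\lambda^+ = \sum_i \max(\lambda_i, 0)$.
One always has $h \le \lambda^+$ \citep{rue78}.
The equality $h = \lambda^+$ is Pesin's formula.
It characterises the Sinai--Ruelle--Bowen measures \citep{led85}, which are the usual model for the climate of a chaotic system.

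The optimal analysis, its mean square error, and the exact forecast covariance are
\begin{align}
  \hat{\mb x}_k = \E(\mb x_k \mid Y_k), \qquad m_k = \E |\hat{\mb x}_k - \mb x_k|^2, \qquad \hat{\mb P}_k\fc = \Cov(\mb x_k \mid Y_{k-1}).
\end{align}
By stationarity $m_k$ decreases to a limit $m$.
No filter of any kind has mean square error below $m$.

Let $\Ent$ denote entropy and $\Inf$ mutual information.
The information gained at cycle $k$ is
\begin{align}
  \Inf_k = \Ent(\mb y_k \mid Y_{k-1}) - \Ent(\sigma \bm\xi_k).
\end{align}
It also decreases to a limit, and by the chain rule this limit is $\Inf_\infty = \lim_k \Inf(\mb x_0; Y_k) / k$.
A standard partition argument relates it to $h$.

\begin{lemma}
  \label{lem:info}
  $\Inf_\infty \le h$ for every $\sigma > 0$, and $\Inf_\infty \to h$ as $\sigma \to 0$.
\end{lemma}
\begin{proof}
  Partition $\Lambda$ by a grid of cubes of diameter $\delta$, shifted so that their boundaries have zero measure.
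  Let $\alpha_j$ be the cube containing $\mb x_j$, and let $\alpha = (\alpha_1, \dots, \alpha_k)$.
  Then $\Ent(\alpha)/k$ tends to a limit $h_\delta \le h$, and $h_\delta \to h$ as $\delta \to 0$ \citep[Theorem~8.3]{wal82}.

  We have $\Inf(\mb x_0; Y_k) \le \Ent(\alpha) + \Inf(\mb x_0; Y_k \mid \alpha)$.
  The last term is at most the mean Kullback--Leibler (KL) divergence of the law of $Y_k$ given $\mb x_0$ from any law that depends only on $\alpha$.
  Taking the Gaussian with covariance $\sigma^2 \mb I$ about the centres of the cubes bounds it by $k \delta^2 / (2\sigma^2)$.
  Hence $\Inf_\infty \le h + \delta^2 / (2\sigma^2)$ for every $\delta$.

  Conversely, $\Ent(\alpha) = \Inf(\alpha; Y_k) + \Ent(\alpha \mid Y_k) \le \Inf(\mb x_0; Y_k) + k \Ent(\alpha_1 \mid \mb y_1)$, so that $\Inf_\infty \ge h_\delta - \Ent(\alpha_1 \mid \mb y_1)$.
  As $\sigma \to 0$, the probability that $\mb y_1$ and $\mb x_1$ lie in the same cube tends to one.
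  Fano's inequality then gives $\Ent(\alpha_1 \mid \mb y_1) \to 0$, and it remains to let $\delta \to 0$.
\end{proof}

Now take any forecast $\mb x_k\fc$ that is a function of $Y_{k-1}$.
Let $p$ be the density of the scaled innovation $\mb z_k = (\mb y_k - \mb x_k\fc)/\sigma$ conditional on $Y_{k-1}$.
It is a mixture of unit Gaussians, and differentiating under the integral gives $\nabla \log p(\mb z_k) = -\E(\bm\xi_k \mid Y_k)$ \citep[Tweedie's formula; see][]{efr11}.
From this and the definition of $\Inf_k$,
\begin{align}
  \label{tweedie}
  \hat{\mb x}_k = \mb y_k + \sigma \nabla \log p(\mb z_k), \qquad \E\, \Ent(p) = \tfrac n2 \log(2 \pi e) + \Inf_k.
\end{align}

\begin{proposition}
  \label{prop:bound}
  For every $\sigma > 0$,
  \begin{align}
    \label{bound}
    m \le n \sigma^2 \big(1 - e^{-2h/n}\big) \le n \sigma^2 \big(1 - e^{-2\lambda^+/n}\big).
  \end{align}
\end{proposition}
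\begin{proof}
  By orthogonality, $m_k / \sigma^2 = \E |\bm\xi_k - \E(\bm\xi_k \mid Y_k)|^2 = n - \E \int |\nabla \log p|^2 p$.
  Stam's inequality states that $\int |\nabla \log p|^2 p \ge 2 \pi e\, n \exp(-2 \Ent(p)/n)$ \citep[see][]{dem91}.
  Jensen's inequality and (\ref{tweedie}) therefore give $m_k / \sigma^2 \le n - n e^{-2 \Inf_k / n}$.
  Let $k \to \infty$ and apply Lemma~\ref{lem:info}.
\end{proof}

The link between filtering error and mutual information used here goes back to \citet{dun70} and \citet{guo05}.
A dependence of the EnKF error on $h$ was observed numerically by \citet{che21}.

For L96 with $n = 40$ and forcing 8, \citet[ch.~11]{maj12} give the sum of the positive Lyapunov exponents as 10.94 per unit time.
This value is our only numerical input, and we have not recomputed it.
In ST it corresponds to $\lambda^+ = 0.547$, so that
\begin{align}
  \label{number}
  (m/n)^{1/2} \le \big(1 - e^{-0.02735}\big)^{1/2} < 0.1643.
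\end{align}
The bound stays below 0.179 for any value of the sum up to 13.0.
The EnKF is therefore not optimal in ST, and there is room for a static filter to outperform it.

\section{Reaching the optimal filter from the state: two algorithms}
\label{sec:algorithms}

In a linear perfect model, the inverse of the Kalman covariance is the sum of a prior term and the information matrix of past observations \citep[e.g.][]{boc17}.
Algorithm~1 drops the prior term and accumulates the information of the last $T$ cycles along the backward trajectory of the forecast.
Apart from a one-step shift of the observation times, it is the limit of S24 as $\varepsilon \to \infty$.
The set $U$ is a fixed compact neighbourhood of $\Lambda$ within the domain of $\M^{-1}$.

\vspace{0.3cm}
\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwInput{$\mb x\fc$ -- forecast; $\sigma$ -- observation error standard deviation; $T$ -- window length}
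  \KwOutput{$\mb P\fc$ -- forecast error covariance}
  $\mb x \leftarrow \mb x\fc$, \quad $\mb B \leftarrow \mb I$, \quad $\mb J \leftarrow \mb 0$\;
  \For{$j = 1 \dots T$}{
    \lIf{$\mb x \notin U$}{\Return $\sigma^2 \mb I$}
    $\mb B \leftarrow D\M^{-1}(\mb x)\, \mb B$\;
    $\mb x \leftarrow \M^{-1}(\mb x)$\;
    $\mb J \leftarrow \mb J + \mb B\T \mb B$\;
  }
  $\mb P\fc \leftarrow \sigma^2 \mb J^{-1}$\;
  \caption{Covariance from one backward sweep}
\end{algorithm}
\vspace{0.3cm}

The covariance enters a Kalman update, with a reset in case the filter has lost the trajectory:
\begin{align}
  \label{update}
  \mb x_k\an =
  \begin{cases}
    \Pi\big[\mb x_k\fc + \mb P_k\fc (\mb P_k\fc + \sigma^2 \mb I)^{-1} (\mb y_k - \mb x_k\fc)\big], & |\mb z_k| \le \rho,\\
    \Pi[\mb y_k], & |\mb z_k| > \rho,
  \end{cases}
  \qquad \rho = 2 n^{1/2} \sigma^{-1/3}.
\end{align}
Here $\Pi$ is the projection onto a closed ball $\Omega$ containing all points within distance 1 of $\Lambda$, and $\mb x_0\an \in \Omega$.

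Write the output of Algorithm~1 as $\sigma^2 \mb F_T(\mb x\fc)$, and put $\mb S_T = \mb I + \mb F_T$.
The gain in (\ref{update}) is then $\mb G_T = \mb I - \mb S_T^{-1}$.
The first term of $\mb J$ is uniformly positive definite on $U$, so $\mb S_T \le \kappa \mb I$ everywhere, with $\kappa$ independent of $T$.
For $\mb x \in \Lambda$, with $\mb B_j = D\M^{-j}(\mb x)$ and $\mb L = D\M(\mb x)$, the definitions and the chain rule give
\begin{align}
  \label{riccati}
  \mb G_T(\mb x) = \Big(\sum_{j=0}^T \mb B_j\T \mb B_j\Big)^{-1}, \qquad \mb F_{T+1}(\M(\mb x)) = \mb L\, \mb G_T(\mb x)\, \mb L\T.
\end{align}
On $\Lambda$ the matrices $\mb F_T$, $\mb S_T$ and $\mb G_T$ decrease with $T$ to limits $\mb F_\infty$, $\mb S_\infty$ and $\mb G_\infty$.

This monotonicity is the reason for dropping the prior term.
It is known to imply stability in linear filtering \citep{bit85}, and we now extend that argument to the nonlinear cycle.
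Below, $C$ denotes constants that depend only on $\M$, $\Lambda$, $U$ and $\Omega$ and may change from line to line; $C^T$ is the $T$th power of such a constant.
The scaled errors are $\mb e_k = (\mb x_k\an - \mb x_k)/\sigma$ and $\mb u_k = (\mb x_k\fc - \mb x_k)/\sigma$.

\begin{theorem}
  \label{th:error}
  Let $0 < \sigma \le 1$ and $T \ge 1$.
  There is $k_0(\sigma, T)$ such that, for every true trajectory in $\Lambda$, every $\mb x_0\an \in \Omega$ and all $k \ge k_0$, the filter (\ref{update}) satisfies
  \begin{align}
    \|\mb e_k - \bm\eta_k\|_4 \le C^T \sigma, \qquad \mb G_\infty(\mb x_k) \le \Cov \bm\eta_k \le \mb G_T(\mb x_k),
  \end{align}
  where $\bm\eta_k$ is a centred Gaussian vector.
  In particular, $\|\mb x_k\an - \mb x_k\|_2 \le \sigma [\tr \mb G_T(\mb x_k)]^{1/2} + C^T \sigma^2$.
\end{theorem}

\begin{proof}
  \emph{Step 1: contraction.}
  Put $\mb K_k = \mb G_T(\mb x_k)$, $\mb L_k = D\M(\mb x_{k-1})$ and $\bm\Phi_k = (\mb I - \mb K_k) \mb L_k$.
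  The gain satisfies $(\mb I - \mb K_k) \mb F_T(\mb x_k) (\mb I - \mb K_k) + \mb K_k^2 = \mb K_k$.
  By (\ref{riccati}), $\mb L_k \mb K_{k-1} \mb L_k\T = \mb F_{T+1}(\mb x_k) \le \mb F_T(\mb x_k)$.
  Hence
  \begin{align}
    \label{super}
    \bm\Phi_k \mb K_{k-1} \bm\Phi_k\T + \mb K_k^2 \le \mb K_k.
  \end{align}
  Also by (\ref{riccati}), $g \mb I \le \mb K_k \le \mb I$ with $g = C^{-T}$, and so $\bm\Phi_k \mb K_{k-1} \bm\Phi_k\T \le (1 - g) \mb K_k$.
  In terms of the norms $|\mb v|_k = |\mb K_k^{-1/2} \mb v|$ this gives
  \begin{align}
    \label{contract}
    |\bm\Phi_k \mb v|_k \le (1 - g/2)\, |\mb v|_{k-1}, \qquad |\mb v| \le |\mb v|_k \le g^{-1/2} |\mb v|.
  \end{align}

  \emph{Step 2: the linear error.}
  By (\ref{contract}), the series $\bm\eta_k = \sum_{j \ge 0} \bm\Phi_k \cdots \bm\Phi_{k-j+1} \mb K_{k-j} \bm\xi_{k-j}$ converges.
  It solves $\bm\eta_k = \bm\Phi_k \bm\eta_{k-1} + \mb K_k \bm\xi_k$.
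  Its covariance satisfies $\bm\Sigma_k \ge \mb K_k^2 \ge g^2 \mb I$, and iterating (\ref{super}) gives $\bm\Sigma_k \le \mb K_k$.

  For the lower bound we use the optimality of the Kalman gain: $(\mb I - \mb K) \mb A (\mb I - \mb K)\T + \mb K \mb K\T \ge (\mb I + \mb A^{-1})^{-1}$ for every $\mb K$ and every $\mb A > 0$.
  Taking $\mb A = \mb L_k \bm\Sigma_{k-1} \mb L_k\T$ yields $\bm\Sigma_k^{-1} \le \mb I + (\mb L_k^{-1})\T \bm\Sigma_{k-1}^{-1} \mb L_k^{-1}$.
  After $i$ iterations, with $\mb B_j$ evaluated at $\mb x_k$,
  \begin{align*}
    \bm\Sigma_k^{-1} \le \sum_{j=0}^{i-1} \mb B_j\T \mb B_j + g^{-2} \mb B_i\T \mb B_i.
  \end{align*}
  Averaging over $i = 1, \dots, N$ gives $\bm\Sigma_k^{-1} \le (1 + g^{-2}/N)\, \mb G_N(\mb x_k)^{-1}$.
  Inverting and letting $N \to \infty$, we obtain $\bm\Sigma_k \ge \mb G_\infty(\mb x_k)$.

  \emph{Step 3: one nonlinear cycle.}
  We first note that
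  \begin{align}
    \label{lip}
    |\mb F_T(\mb x') - \mb F_T(\mb x)| \le C^T |\mb x' - \mb x|, \qquad \mb x \in \Lambda, \quad \mb x' \in \mathbb R^n.
  \end{align}
  Indeed, if $|\mb x' - \mb x| \le C^{-T}$ with $C$ large, then $T$ backward iterates of the segment between the two points stay in $U$.
  On that segment the chain rule bounds $\mb B_j$ and its derivative by $C^T$, while $|\mb J^{-1}| \le \kappa$.
  At larger distances (\ref{lip}) follows from $|\mb F_T| \le \kappa$.
  Since $\mb S_T \ge \mb I$, the same bound holds for $\mb G_T$, $\mb S_T^{-1}$ and $\log \det \mb S_T$.

  Put $s_k = |\mb e_{k-1}| + |\bm\xi_k|$.
  Taylor's formula in $\Omega$ gives
  \begin{align}
    \label{taylor}
    |\mb u_k| \le C |\mb e_{k-1}|, \qquad |\mb u_k - \mb L_k \mb e_{k-1}| \le C \sigma |\mb e_{k-1}|^2.
  \end{align}
  In particular, $\mb z_k = \bm\xi_k - \mb u_k$ satisfies $|\mb z_k| \le C s_k$.
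  Without the reset and the projection, the scaled analysis error would be
  \begin{align*}
    \tilde{\mb e}_k = \mb u_k + \mb G_T(\mb x_k\fc)\, \mb z_k = \bm\xi_k - \mb S_T(\mb x_k\fc)^{-1} \mb z_k.
  \end{align*}
  By (\ref{lip}) and (\ref{taylor}), it differs from $\bm\Phi_k \mb e_{k-1} + \mb K_k \bm\xi_k$ by at most $C^T \sigma s_k^2$.
  A reset changes it by at most $|\mb z_k|$, and occurs only when $|\mb z_k| > \sigma^{-1/3}$, in which case $|\mb z_k| \le \sigma |\mb z_k|^4$.
  The projection moves a point $\mb x$ by at most $|\mb x - \mb x_k|$, and only if this distance exceeds 1, hence by at most $|\mb x - \mb x_k|^2$.
  Altogether,
  \begin{align}
    \label{cycle}
    \mb e_k = \bm\Phi_k \mb e_{k-1} + \mb K_k \bm\xi_k + \mb r_k, \qquad |\mb r_k| + |\mb e_k - \tilde{\mb e}_k| \le C^T \sigma (s_k^2 + s_k^4),
  \end{align}
  where the term $s_k^4$ is needed only at a reset.

  \emph{Step 4: moments.}
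  The projection does not increase the error, so (\ref{update}) implies $|\mb e_k| \le |\bm\xi_k| + \rho$ for $k \ge 1$.
  Hence $\|\sigma s_k^2\|_{16} \le C \sigma \rho^2 \le C$ for $k \ge 2$.
  At a reset $|\mb e_k| \le |\bm\xi_k|$; otherwise we use (\ref{contract}) and (\ref{cycle}).
  In both cases
  \begin{align*}
    |\mb e_k|_k \le (1 - g/2)\, |\mb e_{k-1}|_{k-1} + C^T (|\bm\xi_k| + \sigma s_k^2).
  \end{align*}
  Summing the geometric series gives $\|\mb e_k\|_{16} \le C^T + (1 - g/2)^{k-1} C^T \rho$.
  So, after a time depending only on $\sigma$ and $T$,
  \begin{align}
    \label{moments}
    \|s_k\|_{16} \le C^T, \qquad \|\mb r_k\|_4 + \|\mb e_k - \tilde{\mb e}_k\|_4 \le C^T \sigma.
  \end{align}
  Finally, $\mb e_k - \bm\eta_k = \bm\Phi_k (\mb e_{k-1} - \bm\eta_{k-1}) + \mb r_k$, and a second summation using (\ref{contract}) completes the proof.
\end{proof}

To compare this filter with the optimal one, we compute the information per cycle that its covariance implies.
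The following identity is of a kind familiar from linear filtering with random coefficients \citep[cf.][]{bou93}.

\begin{lemma}
  \label{lem:det}
  As $T \to \infty$, the quantity $\ell_T = \int \log \det \mb S_T \, d\mu$ decreases to $2 \lambda^+$.
\end{lemma}
\begin{proof}
  Put $\gamma_T = -\int \log \det \mb G_T \, d\mu$, with $\mb G_0 = \mb I$.
  Since $\det \mb S_T = \det \mb F_T / \det \mb G_T$, equation (\ref{riccati}) and the invariance of $\mu$ give $\ell_T = \gamma_T - \gamma_{T-1} + 2 \sum_i \lambda_i$.
  The sequence $\ell_T$ is decreasing and nonnegative, so its limit equals the limit of its averages, $\lim \gamma_T / T + 2 \sum_i \lambda_i$.

  By Oseledets' theorem, at almost every point the singular values of $\mb B_j$ grow at exponential rates $-\lambda_i$.
  Moreover, there is a basis $\mb V = [\mb v_1, \dots, \mb v_n]$ such that $|\mb B_j \mb v_i|$ grows at rate $-\lambda_i$.
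  By (\ref{riccati}) and Hadamard's inequality,
  \begin{align*}
    \det(\mb I + \mb B_T\T \mb B_T) \le \det \mb G_T^{-1} \le (\det \mb V)^{-2} \prod_{i=1}^n \sum_{j=0}^T |\mb B_j \mb v_i|^2.
  \end{align*}
  Both outer expressions grow at rate $2 \sum_i \max(-\lambda_i, 0)$.
  As $0 \le T^{-1} \log \det \mb G_T^{-1} \le C$, bounded convergence shows that this is also the limit of $\gamma_T / T$.
  Adding $2 \sum_i \lambda_i$ gives $2\lambda^+$.
\end{proof}

In the next theorem and its proof, expectations include averaging over $\mu$.
The symbol $o(1)$ denotes a quantity $X$ with $\lim_{\sigma \to 0} \limsup_{k \to \infty} |X| = 0$, so the system is spun up before the noise is reduced.

\begin{theorem}
  \label{th:pesin}
  Let $T \to \infty$ and $T / \log(1/\sigma) \to 0$ as $\sigma \to 0$.
  Then the filter (\ref{update}) satisfies
  \begin{align}
    \label{constant}
    \sigma^{-2}\, \E |\mb x_k\an - \mb x_k|^2 = \int \tr \mb G_\infty \, d\mu + o(1),
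  \end{align}
  and the following statements are equivalent:
  \begin{enumerate}
  \item[(a)] Pesin's formula holds: $h = \lambda^+$;
  \item[(b)] the covariance is asymptotically exact: $\sigma^{-2}\, \E |\mb P_k\fc - \hat{\mb P}_k\fc| = o(1)$;
  \item[(c)] the filter is asymptotically optimal: $\Delta_k \equiv \sigma^{-2} \big(\E |\mb x_k\an - \mb x_k|^2 - m_k\big) = o(1)$.
  \end{enumerate}
  In all cases $\Delta_k \ge 2 (\lambda^+ - h)/\kappa + o(1)$.
\end{theorem}

\begin{proof}
  The choice of $T$ ensures that $C^T \sigma \to 0$, so (\ref{constant}) follows from Theorem~\ref{th:error} and bounded convergence.

  Let $\mb S = \mb S_T(\mb x_k\fc)$, and let $q$ be the density of $N(\mb 0, \mb S)$.
  Thus $q$ is the distribution of $\mb z_k$ assumed by the filter, while $p$ is the exact one.
  By Theorem~\ref{th:error}, (\ref{taylor}) and (\ref{moments}), $\|\mb u_k - \mb L_k \bm\eta_{k-1}\|_4 = o(1)$.
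  Given the true trajectory, $\mb L_k \bm\eta_{k-1}$ is a centred Gaussian vector independent of $\bm\xi_k$.
  By (\ref{riccati}), its covariance lies between $\mb F_\infty(\mb x_k)$ and $\mb F_T(\mb x_k)$.
  Hence $\|\mb u_k\|_4 + \|\mb z_k\|_4 \le C + o(1)$.
  Using (\ref{lip}) to replace $\mb x_k\fc$ by $\mb x_k$, and then bounded convergence and Lemma~\ref{lem:det}, we get
  \begin{align}
    \label{three}
    \E |\mb u_k|^2 = \sigma^{-2}\, \E \tr \mb P_k\fc + o(1), \quad \E\, \mb z_k\T \mb S^{-1} \mb z_k = n + o(1), \quad \E \log \det \mb S = 2\lambda^+ + o(1).
  \end{align}
  Together with (\ref{tweedie}) and Lemma~\ref{lem:info}, this yields the key relation
  \begin{align}
    \label{kl}
    \E \KL(p \,\|\, q) = \tfrac12 \E \log \det \mb S + \tfrac12 \big(\E\, \mb z_k\T \mb S^{-1} \mb z_k - n\big) - \Inf_k = \lambda^+ - h + o(1).
  \end{align}

  \emph{(a) implies (b).}
  By (\ref{kl}) and Pinsker's inequality, $\E \int |p - q| = o(1)$.
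  The covariances of $p$ and $q$ are $\mb I + \hat{\mb P}_k\fc / \sigma^2$ and $\mb I + \mb P_k\fc / \sigma^2$.
  Their second moment matrices differ by at most $\nu = \int |\mb z|^2 |p - q|$.
  The mean of $q$ is zero, so the squared norm of the mean of $p$ is at most $\nu \int |p - q| \le 2\nu$.
  The covariances therefore differ by at most $3\nu$, and by the Cauchy--Schwarz inequality
  \begin{align*}
    (\E \nu)^2 \le \Big(\E \int |p - q|\Big) \Big(\E \int |\mb z|^4 (p + q)\Big) = o(1).
  \end{align*}

  \emph{(b) implies (c).}
  By (b) and (\ref{three}),
  \begin{align*}
    \|\E(\mb u_k \mid Y_{k-1})\|_2^2 = \E |\mb u_k|^2 - \sigma^{-2}\, \E \tr \hat{\mb P}_k\fc = o(1).
  \end{align*}
  Let $\mb L'$ be $D\M$ at a (measurably chosen) point of $\Lambda$ nearest to $\mb x_{k-1}\an$.
  This matrix is a function of $Y_{k-1}$ and has a bounded inverse.
  The point is within $2 \sigma |\mb e_{k-1}|$ of $\mb x_{k-1}$, so (\ref{taylor}) gives $|\mb u_k - \mb L' \mb e_{k-1}| \le C \sigma |\mb e_{k-1}|^2$.
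  Hence $\|\E(\mb e_{k-1} \mid Y_{k-1})\|_2 = o(1)$.
  By orthogonality, the square of this norm is $\Delta_{k-1}$.

  \emph{(c) implies (a).}
  Without the reset and the projection, the analysis would be $\mb y_k + \sigma \nabla \log q(\mb z_k)$.
  So, by (\ref{tweedie}) and (\ref{moments}),
  \begin{align*}
    \Delta_k^{1/2} = \sigma^{-1} \|\mb x_k\an - \hat{\mb x}_k\|_2 = \Big(\E \int |\nabla \log (p/q)|^2 p\Big)^{1/2} + o(1).
  \end{align*}
  For a Gaussian $q$ with covariance at most $\kappa \mb I$, the logarithmic Sobolev inequality \citep{gro75} states that $\KL(p \,\|\, q) \le \frac{\kappa}{2} \int |\nabla \log (p/q)|^2 p$.
  With (\ref{kl}) this gives $\Delta_k \ge 2(\lambda^+ - h)/\kappa + o(1)$.
  Since $h \le \lambda^+$, statement (c) forces equality.
\end{proof}

Theorem~\ref{th:pesin} needs small observation errors.
At a fixed $\sigma$, as in ST, the forecast distribution is in general not Gaussian, and we must use the full freedom of (\ref{static}).
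Algorithm~2 does so by storing a summary of recent observations in a small displacement of the analysis.
The model transports the displacement, and the next analysis reads it back.
The shift register is that of \citet{lo94} and \citet{bis23}, but here it is held in the state estimate itself.

For an integer $W$, let $Q(\mb y)$ label the cell containing $\mb y$ in the finite partition of $\mathbb R^n$ by the hyperplanes $y_i = j 2^{-W}$, $|j| \le 4^W$.
A \emph{word} is a sequence of $W$ labels, and the observed word at cycle $k$ is $\omega_k = (Q(\mb y_{k-W+1}), \dots, Q(\mb y_k))$.
For each word $w$ we tabulate a matrix $\mb P_w$ and a point $\mb c_w$ such that
\begin{align}
  \label{tables}
  \mb P_w = \Cov(\mb x_{k+1} \mid \omega_k = w), \qquad |\mb c_w - \E(\mb x_k \mid \omega_k = w)| < 1/W.
\end{align}
By stationarity these conditions do not depend on $k$.
We also require the forecasts $\M(\mb c_w)$ to be distinct.
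This can be arranged one word at a time, because the image of a ball under $\M$ is connected and is not a single point, and hence is infinite.

\vspace{0.3cm}
\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwInput{$\mb x\fc$ -- forecast; $\mb y$ -- current observation; $\{\mb c_w, \mb P_w\}$ -- fixed tables}
  \KwOutput{$\mb P\fc$ -- forecast error covariance; $\mb x\an$ -- analysis}
  $w \leftarrow \arg\min_v |\mb x\fc - \M(\mb c_v)|$\;
  $\mb P\fc \leftarrow \mb P_w$\;
  $w' \leftarrow (w_2, \dots, w_W, Q(\mb y))$\;
  $\mb x\an \leftarrow \mb c_{w'}$\;
  \caption{Covariance and analysis from memory held in the state estimate}
\end{algorithm}
\vspace{0.3cm}

\begin{theorem}
  \label{th:finite}
  Let $\sigma > 0$ and $\delta > 0$.
  If $W$ is large enough, then for every initial estimate and all $k > W$ Algorithm~2 satisfies $\E |\mb P_k\fc - \hat{\mb P}_k\fc| \le \delta$ and
  \begin{align}
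    \label{final}
    \E |\mb x_k\an - \mb x_k|^2 \le m + \delta \le n \sigma^2 \big(1 - e^{-2\lambda^+/n}\big) + \delta.
  \end{align}
  The bound (\ref{final}) is also attained by a filter (\ref{static}) in which $a$ is a finite feedforward network with ReLU activations.
\end{theorem}

\begin{proof}
  From the second cycle on, the forecast is one of the points $\M(\mb c_w)$, so line~1 recovers the word written at the previous cycle.
  Hence $\mb x_k\an = \mb c_{\omega_k}$ and $\mb P_k\fc = \mb P_{\omega_{k-1}}$ for $k > W$.

  Let $\phi$ be $\mb x_k$, $\mb x_{k+1}$ or an entry of $\mb x_{k+1} \mb x_{k+1}\T$, all of which are bounded.
  For $k \ge W$, $\omega_k$ is a function of $Y_k$, and therefore
  \begin{align*}
    \|\E(\phi \mid Y_k) - \E(\phi \mid \omega_k)\|_2 \le \|\E(\phi \mid \mb y_j,\, -\infty < j \le k) - \E(\phi \mid \omega_k)\|_2.
  \end{align*}
  The right-hand side does not depend on $k$.
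  It tends to zero as $W \to \infty$ by martingale convergence, because the sigma-algebras generated by $\omega_k$ increase to that of the whole past.
  Together with (\ref{tables}), $m_k \le m_W \to m$ and Proposition~\ref{prop:bound}, this proves both claims about Algorithm~2.

  For the network, fix $W$ so that (\ref{final}) holds with $\delta/2$.
  Let $\mathcal C$ be a closed cube containing $\Lambda$ and all $\mb c_w$, and let $\beta > 0$.
  Choose $b$ so that $|\mb y_k| > b$ has probability at most $\beta$.
  Then choose $\tau \in (0, \beta]$ so small that, whenever $|\mb x - \mb c_w| \le \tau$ and $|\mb y| \le b$, the unique tabulated forecast nearest to $\M(\mb x) + \tau \mb y$ is $\M(\mb c_w)$.
  Let $A(\mb x\fc, \mb y)$ be the analysis of Algorithm~2 with $\mb x\fc + \tau \mb y$ in place of $\mb x\fc$ in line~1.

  For each $\mb x\fc$, the discontinuities of $A$ correspond to $\mb y$ lying on a fixed number of hyperplanes, which depend continuously on $\mb x\fc$.
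  Let $\mathcal K$ be the set of pairs with $\mb x\fc \in \M(\mathcal C)$, $|\mb y| \le b$, and $\mb y$ at distance at least $t > 0$ from these hyperplanes.
  This set is compact, and $A$ is continuous on it.
  ReLU networks approximate continuous functions uniformly on compact sets \citep{les93}, so there is one within $\tau$ of $A$ on $\mathcal K$.
  We clip its output to $\mathcal C$, which is a ReLU operation and does not increase the error.
  Bringing it to the form (\ref{static}) takes only linear operations.

  Now cycle this network.
  For $k \ge 2$ the forecast lies in $\M(\mathcal C)$, and $\bm\xi_k$ is independent of $(\mb x_k, \mb x_k\fc)$.
  So $\mb y_k$ falls within $t$ of any one of the hyperplanes with probability at most $t/\sigma$, whatever the network.
  We may therefore choose $t$ beforehand so that $(\mb x_k\fc, \mb y_k) \notin \mathcal K$ has probability at most $2\beta$.
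  If the last $W$ cycles all fall in $\mathcal K$, then each of them after the first decodes the word of its predecessor, and $|\mb x_k\an - \mb c_{\omega_k}| \le \tau$.
  Thus for $k > W$
  \begin{align*}
    \|\mb x_k\an - \mb c_{\omega_k}\|_2 \le \beta + (2 W \beta)^{1/2} \operatorname{diam} \mathcal C,
  \end{align*}
  and a small enough $\beta$ gives (\ref{final}).
\end{proof}

The score in ST is the time average of $|\mb x_k\an - \mb x_k| / n^{1/2}$.
By Jensen's inequality, (\ref{number}) and Theorem~\ref{th:finite}, there is a static filter whose expected score after spin-up is below 0.165.
This conclusion does not rely on Pesin's formula or on small noise.

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{th:finite} shows that carrying a single state imposes no limit on accuracy.
The infimum of the mean square error over static networks is $m$, so no method can improve on this class, including those that keep an ensemble or past observations.
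However, the theorem is an existence result.
The tables of Algorithm~2 and the precision it needs grow rapidly with $W$, and we do not claim that training would find such an operator.

Algorithm~1 can be implemented directly.
It takes one sweep and one matrix inversion, whereas S24 takes two sweeps and $T$ inverse matrix square roots.
It needs the tangent linear model of the backward dynamics, and for long windows $\mb J$ should be accumulated in factorised form because it becomes ill-conditioned.
Its linearised error dynamics are stable for every $T$.
S24 lacks this property without tuning, since its gain vanishes as $\varepsilon \to 0$.
The remainder $C^T \sigma$ in Theorem~\ref{th:error} is too crude to be informative at $\sigma = 1$, and we have run no experiments.
We therefore make no claim about the score of Algorithm~1 in ST.

To leading order, the cost of a finite window can be assessed from a free model run.
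Since $\log \det \mb S_T = -\log \det(\mb I - \mb G_T)$ and $-\log(1 - t) - t$ increases on $[0, 1)$, Lemma~\ref{lem:det} gives
\begin{align}
  \int \tr (\mb G_T - \mb G_\infty) \, d\mu \le \ell_T - 2 \lambda^+.
\end{align}
The same lemma shows when the bound (\ref{bound}) is tight.
If $|D\M| \le \theta$ on $\Lambda$, with $\theta > 1$, then the eigenvalues of $\mb G_\infty$ are at most $1 - \theta^{-2}$ by (\ref{riccati}).
In that range $t \le -\log(1 - t) \le \theta^2 t$.
Under Pesin's formula, Theorem~\ref{th:pesin} then gives $2h/\theta^2 \le \lim_{\sigma \to 0} m / \sigma^2 \le 2h$.
For a flow observed frequently, $\theta$ is close to one, and the optimal mean square error at small noise is close to $2 h \sigma^2$.

Equation (\ref{kl}) explains the role of Pesin's formula.
A covariance built from the tangent linear model assumes that uncertainty is produced at rate $\lambda^+$, while the system produces it at rate $h$.
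The two differ, for example, if the truth is known to rest at an unstable equilibrium.
When they agree, the exact forecast covariance, which depends on all past observations, is asymptotically a function of the current state alone.
Such a mapping was proposed by \citet{boc24b} on the basis of the multiplicative ergodic theorem; Theorem~\ref{th:pesin} identifies it as $\sigma^2 \mb F_\infty$.
For L96, Pesin's formula is commonly assumed but, as far as we know, has not been proved.

\citet{sak24} expected tuning to be impossible in non-stationary conditions.
Theorem~\ref{th:error} holds along each trajectory, and it extends without tuning to any known sequence of observation error covariances $\sigma^2 \mb R_k$ with $\mb R_k$ and $\mb R_k^{-1}$ uniformly bounded.
One adds $\mb B\T \mb R_{k-j}^{-1} \mb B$ to $\mb J$ and uses the gain $\mb A_k \mb R_k^{-1}$, where $\mb A_k = (\mb J + \mb R_k^{-1})^{-1}$.
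Inequality (\ref{super}) becomes $\bm\Phi_k \mb A_{k-1} \bm\Phi_k\T + \mb A_k \mb R_k^{-1} \mb A_k \le \mb A_k$, and with the norms defined by $\mb A_k$ the rest of the proof changes only in its constants.
Partial observations and model error are not covered by our proofs.

\section{Summary}
\label{sec:summary}

We have given two static filters and compared them with the exact Bayesian filter.
Algorithm~1 builds the covariance from the forecast in one backward sweep and has an error bound that is uniform in time.
For small observation errors, its covariance and its error approach the Bayesian ones exactly when Pesin's formula holds.
Algorithm~2 approaches them at any noise level, though at an impractical cost.
The Bayesian RMSE is at most $\sigma (1 - e^{-2\lambda^+/n})^{1/2}$.
With the published Lyapunov exponents of L96, a static filter can therefore reach RMSE below 0.165 in the Standard Test, compared with 0.181 for S24 and 0.179 for the EnKF.

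\end{document}
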